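\documentclass[12pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,bm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\Sbep{\widehat{\mathbb E}}
\def\cSbep{\widehat{\mathcal E}}
\def\Capc{\mathbb V}
\def\cCapc{\mathcal V}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the self-normalized law of the iterated logarithm under G-expectation}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give short, self-contained proofs of L.-X. Zhang's self-normalized law of the iterated logarithm and moderate deviation for independent and identically distributed random variables in a sub-linear expectation space. Both halves of the law of the iterated logarithm come from stopping the processes $\exp\{tS_n-\theta t^2V_n^2\}$, where $S_n=\sum_{i\le n}X_i$ and $V_n^2=\sum_{i\le n}X_i^2$. The proof needs no moderate deviation, Bernstein inequality or converse Borel--Cantelli lemma. It also shows, under the original moment conditions, that the cluster set is $[-1,1]$ with lower capacity one, as Zhang conjectured.
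\end{abstract}

\section{Introduction}

Consider independent and identically distributed (i.i.d.) random variables $X_1,X_2,\ldots$ with mean zero on a probability space, and write $S_n=\sum_{i\le n}X_i$, $V_n^2=\sum_{i\le n}X_i^2$. The Hartman--Wintner law of the iterated logarithm (LIL) requires a finite variance, but normalizing by $V_n$ allows a weaker assumption. If $x^2P(|X_1|\ge x)=o(E[X_1^2\wedge x^2])$, then by Griffin and Kuelbs (1989)
\begin{equation}\label{GK}
\limsup_{n\to\infty}\frac{S_n}{V_n\sqrt{2\log\log n}}=1\quad a.s.,
\end{equation}
and by Shao (1997)
\begin{equation}\label{Shao}
x_n^{-2}\log P(S_n\ge x_nV_n)\to-\tfrac12\quad\text{when } x_n\to\infty,\ x_n=o(\sqrt n).
\end{equation}

Zhang (2016) extended both results to Peng's sub-linear expectations, under which the variance is uncertain and $V_n^2/n$ need not converge. He first obtains the analogue of (\ref{Shao}) from truncation, a Bernstein inequality and the G\"artner--Ellis theorem. He then deduces the LIL using two systems of blocks, a maximal inequality and a converse Borel--Cantelli argument. The last step assumes a continuous capacity, which Zhang (2021) later found to be very restrictive. Zhang (2016, Remark 5.1) conjectured that the full LIL holds under the lower capacity, having verified this for G-normal variables. Zhang (2022, Corollary 3.1) gave a partial answer by reduction to a self-normalized LIL for classical martingales. There the expectation is a supremum over probability measures and $X_1^2$ has a finite Choquet integral.

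The aim of this note is a direct proof. For small $t>0$, the process
\begin{equation}\label{M}
M_n(t)=\exp\{tS_n-\theta t^2V_n^2\}
\end{equation}
is a supermartingale if $\theta>1/2$ and a submartingale if $0<\theta<1/2$. The first fact gives the upper half of the LIL. For the lower half, take $\theta$ just below $1/2$ and add up $1-M_n(t)$ over about $\log N$ dyadic values of $t$. As long as $S_n\le xV_n$, this supermartingale cannot fall much below $-e^{x^2/2}$, yet by time $N$ it has risen to order $\log N$. This is unlikely unless $e^{x^2/2}$ is roughly $\log N$ or more, which is the assertion of the LIL. Large jumps do no harm when we stop, because $S_n\le S_{n-1}+V_n$.

Several ingredients are borrowed. Lemma \ref{lem1} is a version of the expansion in Zhang (2016, Lemma 4.1), which follows Shao (1997) and Jing, Shao and Wang (2003). The upper half is the classical use of Ville's inequality on a grid of parameters; see Darling and Robbins (1967), Robbins and Siegmund (1970) and, for self-normalized processes, de la Pe\~na, Klass and Lai (2004). Exponential processes with a negative sign appear in the game-theoretic proofs of the lower half by Shafer and Vovk (2001, Chapter 5) and Sasai, Miyabe and Takemura (2015), which treat predictably bounded increments and divide time into cycles. Closest to our argument is Balsubramani (2014), who stops a mixture of exponential submartingales to get an anti-concentration bound for the simple random walk. What we add is that equal weights on dyadic scales and a single stopping time give the sharp constant, for unbounded increments and without additivity.

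Section \ref{sec2} fixes the framework, Section \ref{sec3} states the two theorems, and Section \ref{sec4} proves them without relying on any of the works cited.

\section{Basic Settings}\label{sec2}

\subsection{Sub-linear expectation and capacity}

The setting is that of Zhang (2016); see Peng (2019) for background. Thus $\mathscr H$ is a linear space of measurable real functions on $(\Omega,\mathcal F)$, closed in particular under composition with Lipschitz functions of finitely many variables. The functional $\Sbep:\mathscr H\to[-\infty,\infty]$ is monotone, constant preserving, sub-additive and positively homogeneous. Its conjugate is $\cSbep[\xi]=-\Sbep[-\xi]$. The upper and lower capacities of $A\in\mathcal F$ are
$$\Capc(A)=\inf\{\Sbep[\xi]: I_A\le\xi\in\mathscr H\},\qquad \cCapc(A)=1-\Capc(A^c).$$
It is immediate that $\Capc$ is monotone and sub-additive, that $\cCapc\le\Capc$, and that Markov's inequality holds. Also, for non-negative $\xi,\eta\in\mathscr H$ and finitely many $c_k\ge0$,
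\begin{equation}\label{dom}
\xi\le\eta+\sum_kc_kI_{A_k}\quad\Longrightarrow\quad\Sbep[\xi]\le\Sbep[\eta]+\sum_kc_k\Capc(A_k).
\end{equation}

We call $\Capc$ \emph{countably sub-additive} if $\Capc(\bigcup_nA_n)\le\sum_n\Capc(A_n)$. The first Borel--Cantelli lemma then holds with its usual proof. We call $\Capc$ \emph{continuous} if $\Capc(A_n)\to\Capc(A)$ whenever $A_n\uparrow A$ or $A_n\downarrow A$. Continuity and sub-additivity together imply countable sub-additivity.

\subsection{Independence and distribution}

Let $X,X_1,X_2,\ldots\in\mathscr H$ be i.i.d.\ in Peng's sense. All we use of this notion is that, for $n\ge0$ and bounded Lipschitz $\varphi$ on $\mathbb R^{n+1}$,
\begin{equation}\label{iid}
\Sbep[\varphi(X_1,\ldots,X_{n+1})]=\Sbep[\psi(X_1,\ldots,X_n)],\quad\text{where }\psi(\bm y)=\Sbep[\varphi(\bm y,X)].
\end{equation}
The function $\psi$ is again bounded and Lipschitz. In particular, for bounded Lipschitz $f\ge0$,
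\begin{equation}\label{prod}
\Sbep\Big[\prod_{i=1}^nf(X_i)\Big]=\big(\Sbep[f(X)]\big)^n.
\end{equation}

\section{Main results}\label{sec3}

Define $S_n$ and $V_n$ as in the introduction, and put $l(x)=\Sbep[X^2\wedge x^2]$. Zhang's conditions are $\Sbep[X]=\cSbep[X]=0$ and
\begin{description}
\item[\rm(I)] $\Capc(|X|\ge x)=o(x^{-2}l(x))$ as $x\to\infty$;
\item[\rm(II)] $\limsup_{x\to\infty}l(x)/\cSbep[X^2\wedge x^2]<r^2$ for some $0<r<\infty$;
\item[\rm(III)] $\Sbep[(|X|-c)^+]\to0$ as $c\to\infty$.
\end{description}
Condition (II) presupposes that its denominator is positive for large $x$. For $n\ge3$ write
$$L_n=\sqrt{2\log\log n},\qquad R_n=\frac{S_n}{V_nL_n}\quad(0/0=0).$$
The notation $\{R_n\}\twoheadrightarrow[-1,1]$ means that the distance from $R_n$ to $[-1,1]$ tends to zero and that every point of $[-1,1]$ is a cluster point of $\{R_n\}$.

\begin{theorem}\label{thLIL}
Assume $\Sbep[X]=\cSbep[X]=0$ and {\rm(I)--(III)}. If $\Capc$ is countably sub-additive, then
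\begin{equation}\label{LIL}
\cCapc\big(\{R_n\}\twoheadrightarrow[-1,1]\big)=1.
\end{equation}
\end{theorem}

Theorem 3.1 of Zhang (2016) asserts that $\cCapc(\limsup_n|R_n|\le1)=1$ for countably sub-additive $\Capc$, and that $\Capc(\{R_n\}\twoheadrightarrow[-1,1])=1$ for continuous $\Capc$. Both follow from (\ref{LIL}), since $\cCapc\le\Capc$ and a continuous $\Capc$ is countably sub-additive. The next result is his Theorem 3.2.

\begin{theorem}\label{thMD}
Assume {\rm(I)--(III)}, and let $x_n\to\infty$ with $x_n=o(\sqrt n)$. If $\Sbep[X]\le0$, then
$$\limsup_{n\to\infty}x_n^{-2}\log\Capc(S_n\ge x_nV_n)\le-\tfrac12 .$$
If $\Sbep[X]=\cSbep[X]=0$, then the limit exists and equals $-\frac12$.
\end{theorem}

\begin{remark}\rm
The proof of Theorem \ref{thLIL} uses countable sub-additivity only to discard null sets. So, with no assumption on $\Capc$, the event in (\ref{LIL}) fails only on a null set of any countably sub-additive capacity dominated by $\Capc$. This settles the LIL part of the conjecture in Zhang (2016, Remark 5.1). Its other part, a moderate deviation under $\cCapc$, is not considered here.
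\end{remark}

\section{Proofs}\label{sec4}

Put $w(s)=s^2\wedge1$ and
$$\phi(t)=\Sbep[w(tX)]=t^2l(1/t),\qquad t>0.$$
By (III), $\Sbep[|X|]<\infty$. Hence $\phi$ is continuous and $\phi(t)\le t\,\Sbep[|X|]$. It is also non-decreasing, and positive by (II). The moment conditions are otherwise used only in the following lemma.

\begin{lemma}\label{lem1}
Fix $\lambda\ge0$ and $\theta>0$, and let $f(s)=e^{\lambda s-\theta s^2}$, $\gamma=\lambda^2/2-\theta$. Then, as $t\downarrow0$,
\begin{description}
\item[\rm(a)] $\phi(t/2)\le\phi(t)/3$ eventually;
\item[\rm(b)] $\Sbep[f(tX)]\le1+\gamma r^{-2}\phi(t)$ eventually, if $\gamma<0$;
\item[\rm(c)] $\cSbep[f(tX)]\ge1$ eventually, if $\gamma>0$;
\item[\rm(d)] $\Sbep[f(tX)]=1+(\gamma+o(1))\phi(t)$, if $\gamma\ge0$.
\end{description}
For {\rm(a)} and {\rm(b)}, the condition $\Sbep[X]\le0$ may replace $\Sbep[X]=\cSbep[X]=0$.
\end{lemma}

\noindent{\bf Proof.} Condition (I) says that $p(t):=\Capc(t|X|\ge1)=o(\phi(t))$. Since $4w(s/2)\le w(s)+3I\{|s|\ge1\}$, (\ref{dom}) gives $4\phi(t/2)\le\phi(t)+3p(t)$, and (a) follows. Next apply (\ref{dom}) to
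$$(|s|-1)^+\le\sum_{k=0}^{m-1}2^kI\{|s|\ge2^k\}+(|s|-2^m)^+$$
at $s=tX$, and let $m\to\infty$. By (III) and (a),
\begin{equation}\label{tail}
\Sbep[(t|X|-1)^+]\le\sum_{k\ge0}2^kp(2^{-k}t)\le o(1)\sum_{k\ge0}(2/3)^k\phi(t)=o(\phi(t)).
\end{equation}

Write $f(s)=1+\lambda s+\gamma w(s)+g(s)$. As $f$ is bounded and $g(s)=O(|s|^3)$ near $0$, there is a constant $C$ such that, for all $s$ and all $0<\delta<1$,
$$|g(s)|\le C\big(\delta w(s)+I\{|s|\ge\delta\}+(|s|-1)^+\big).$$
For fixed $\delta$ we have $p(t/\delta)=o(\phi(t))$, because $\phi(t/\delta)\le\delta^{-2}\phi(t)$. With (\ref{tail}), and since $\delta$ is arbitrary, this yields $\Sbep[|g(tX)|]=o(\phi(t))$. Sub-additivity and $\Sbep[\pm X]=0$ now give
$$\Sbep[\pm f(tX)]=\pm1+\Sbep[\pm\gamma w(tX)]+o(\phi(t)).$$
For the upper sign, the inequality ``$\le$'' needs only $\Sbep[X]\le0$. This proves (d). It also proves (b) and (c), since $\liminf_{t\downarrow0}\cSbep[w(tX)]/\phi(t)>r^{-2}$ by (II). $\Box$

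\medskip
Two crude bounds on $V_n$ will suffice. For all small $t>0$, all $n$ and all $u>0$,
\begin{equation}\label{Vn}
\Capc(tV_n\ge1)\le n\phi(t),\qquad \Capc(tV_n\le u)\le\exp\{r^2u^2-n\phi(t)\}.
\end{equation}
The first is Markov's inequality for $\sum_{i\le n}w(tX_i)$. The second is Markov's inequality for $e^{-r^2t^2V_n^2}$, using (\ref{prod}) and Lemma \ref{lem1}(b) with $\lambda=0$, $\theta=r^2$.

\bigskip
\noindent{\bf Proof of Theorem \ref{thMD}.} Write $x=x_n$. For large $n$ choose $b=b_n>0$ with $n\phi(b)=x^2$. Then $b\to0$.

\emph{Upper bound.} Fix $q>1$, and take $\theta=q/2$ in (\ref{M}). By (\ref{prod}) and Lemma \ref{lem1}(b), $\Sbep[M_n(t)]\le1$ for all small $t$ and all $n$. Let $k=\lceil x^2\rceil$. By (\ref{Vn}) and Lemma \ref{lem1}(a),
$$\Capc(2^{-k}bV_n\ge1)\le3^{-k}x^2,\qquad\Capc\big(bV_n\le x/(2r)\big)\le e^{-3x^2/4}.$$
Outside these two events, $2^{-k}b<x/V_n<2rb$. Hence $t\le x/V_n<qt$ for some $t$ in a fixed set of $O(x^2)$ powers of $q$, all smaller than $2rb$. If also $S_n\ge xV_n$, then $\log M_n(t)\ge(1/q-q/2)x^2$ for that $t$. By Markov's inequality,
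$$\Capc(S_n\ge xV_n)\le3^{-k}x^2+e^{-3x^2/4}+O(x^2)\,e^{-(1/q-q/2)x^2}.$$
Let $n\to\infty$ and then $q\downarrow1$.

\emph{Lower bound.} As in Zhang (2016), put $\eta=bS_n-b^2V_n^2/2$ and note that $\eta\ge x^2/2$ implies $S_n\ge xV_n$. By (\ref{prod}) and Lemma \ref{lem1}(d), for each $\lambda\ge1$,
$$\Sbep[e^{\lambda\eta}]=\exp\{\lambda(\lambda-1)x^2/2+o(x^2)\}.$$
We conclude with the splitting familiar from Kolmogorov's lower exponential bound. Fix $\epsilon>0$ and let $c=1/2+2\epsilon$. Considering in turn $\eta<x^2/2$, $\eta>cx^2$ and the remaining case, we get
$$e^{(1+\epsilon)\eta}\le e^{\eta+\epsilon x^2/2}+e^{(1+2\epsilon)\eta-\epsilon cx^2}+e^{(1+\epsilon)cx^2}I\{S_n\ge xV_n\}.$$
The left side has expectation $\exp\{(\epsilon+\epsilon^2)x^2/2+o(x^2)\}$. Each of the first two terms on the right has the smaller expectation $\exp\{\epsilon x^2/2+o(x^2)\}$. So (\ref{dom}) forces $e^{(1+\epsilon)cx^2}\Capc(S_n\ge xV_n)\ge1$ for large $n$. Let $\epsilon\downarrow0$. $\Box$

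\bigskip
The proof of the LIL does not use Theorem \ref{thMD}. It uses optional stopping instead. We regard $S_n$, $V_n$ and $M_n(t)$ also as functions of the first $n$ coordinates of a path. All three are Lipschitz, and $M_n(t)$ is bounded. By a \emph{supermartingale} we mean a sequence of bounded Lipschitz functions $U_n$ on $\mathbb R^n$, with $U_0$ a constant, such that
$$\Sbep[U_{n+1}(\bm y,X)]\le U_n(\bm y)\quad\text{for all }\bm y\in\mathbb R^n.$$
Finite sums of supermartingales are supermartingales. By Lemma \ref{lem1}(b),(c) with $\lambda=1$, there is $t_0=t_0(\theta)\in(0,1]$ such that, for $0<t\le t_0$,
\begin{equation}\label{super}
\begin{split}
M_n(t)&\text{ is a supermartingale if }\theta>1/2,\\
-M_n(t)&\text{ is a supermartingale if }0<\theta<1/2.
\end{split}
\end{equation}
A \emph{stopping time} is a map $\tau:\mathbb R^N\to\{0,\ldots,N\}$ such that, for each $n$, the first $n$ coordinates decide whether $\tau\le n$.

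\begin{lemma}\label{lem2}
Let $U$ be a supermartingale and $\tau$ a stopping time with $U_\tau\ge0$ on $\mathbb R^N$. Let $A\subset\mathbb R^N$ be closed, and suppose that $U_\tau\ge a>0$ within some distance $\epsilon>0$ of $A$. Then $\Capc((X_1,\ldots,X_N)\in A)\le U_0/a$.
\end{lemma}

\noindent{\bf Proof.} The function $\varphi_N=a(1-{\rm dist}(\cdot,A)/\epsilon)^+$ is bounded and Lipschitz, and $aI_A\le\varphi_N\le U_\tau$. Define $\varphi_n(\bm y)=\Sbep[\varphi_{n+1}(\bm y,X)]$ for $n=N-1,\ldots,0$. We show by backward induction that $\varphi_n\le U_{\tau\wedge n}$. Fix $\bm y\in\mathbb R^n$. The function $U_{\tau\wedge(n+1)}(\bm y,\cdot)$ is the constant $U_{\tau\wedge n}(\bm y)$ if $\tau\le n$ at $\bm y$, and it is $U_{n+1}(\bm y,\cdot)$ otherwise. In both cases
$$\varphi_n(\bm y)\le\Sbep[U_{\tau\wedge(n+1)}(\bm y,X)]\le U_{\tau\wedge n}(\bm y).$$
Hence, by (\ref{iid}), $\Sbep[\varphi_N(X_1,\ldots,X_N)]=\varphi_0\le U_0$. $\Box$

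\bigskip
\noindent{\bf Proof of Theorem \ref{thLIL}.} Here ``a.s.'' means outside a set of $\Capc$-capacity zero. Use the first bound of (\ref{Vn}) with $t=n^{-3}$, and the second with a fixed small $t$ and $u=tn^{1/3}$. Both are summable in $n$, so a.s.
\begin{equation}\label{poly}
n^{1/3}\le V_n\le n^3\quad\text{for all large }n.
\end{equation}
Fix $q>1$.

\medskip
\emph{Step 1: $\limsup_nR_n\le q^2$ a.s.} Take $\theta=q/2$ and $t_j=q^{-j}$. For large $j$, stop the supermartingale $M_n(t_j)$ when it first reaches $j^q$, or at time $N=2^{j^2}$ if it has not done so. Since $\max_{n\le N}M_n(t_j)$ is Lipschitz, Lemma \ref{lem2} gives
$$\Capc\Big(\max_{n\le2^{j^2}}M_n(t_j)\ge2j^q\Big)\le j^{-q}.$$
By the Borel--Cantelli lemma, a.s.\ for all large $j$,
$$S_n\le t_j^{-1}\log(2j^q)+\tfrac q2\,t_jV_n^2\quad\text{for all }n\le2^{j^2}.$$
Given a large $n$, choose $j$ with $t_j\le L_n/V_n<qt_j$. By (\ref{poly}), $j$ lies between two positive constant multiples of $\log n$. Thus $n\le2^{j^2}$ and $\log(2j^q)\sim qL_n^2/2$. It follows that $R_n\le q^2/2+q/2+o(1)$.

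\medskip
\emph{Step 2: $\limsup_nR_n\ge1/q$ a.s.} Take $\theta=1/(2q)$. For large $N$ put $x=L_N/q$ and $z=x+1$. Let $T$ be the set of powers of $2$ in $[N^{-1/4},t_0]$, so that $|T|$ is of order $\log N$. Let $\tau$ be the first $n\le N$ with $S_n>xV_n+1$, or $N$ if there is none.

Let $n\le\tau$. Since $S_n\le S_{n-1}+V_n$, we have $S_n\le zV_n+1$, and so
\begin{equation}\label{parab}
\log M_n(t)\le t+zu-\frac{u^2}{2q},\qquad\text{where }u=tV_n .
\end{equation}
The quadratic $zu-u^2/(2q)$ is at most $qz^2/2$, and is negative for $u>2qz$. Summing two geometric series therefore gives
$$\sum_{t\in T}\log^+M_n(t)\le\sum_{t\in T}t+z\sum_{t\in T:\ tV_n\le2qz}tV_n\le2+4qz^2 .$$
As $M-1\le M\log^+M$ for $M>0$, we obtain
$$\sum_{t\in T}\big(M_n(t)-1\big)\le K:=(2+4qz^2)\,e^{1+qz^2/2}=(\log N)^{1/q+o(1)}.$$
Hence, by (\ref{super}),
$$U_n=K+\sum_{t\in T}\big(1-M_n(t)\big)$$
is a supermartingale with $U_0=K$ and $U_\tau\ge0$.

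Now consider the set of paths
$$A_N=\{V_N\ge N^{1/3}\text{ and }S_n\le xV_n\text{ for all }n\le N\}.$$
Within a small enough distance of $A_N$ we have $\tau=N$ and $V_N\ge N^{1/3}-1$. There $tV_N\ge N^{1/12}-1$ for every $t\in T$, so (\ref{parab}) gives $M_N(t)\le1/2$ once $N$ is large. Thus $U_\tau\ge|T|/2$ there, and Lemma \ref{lem2} yields
$$\Capc\big((X_1,\ldots,X_N)\in A_N\big)\le 2K/|T|\to0\qquad(N\to\infty).$$

For $m\ge3$, let $E_m$ be the event that $V_n\ge n^{1/3}$ and $R_n\le1/q$ for all $n\ge m$. For $n<m$ we always have $S_n\le mV_n$. So $E_m$ implies $(X_1,\ldots,X_N)\in A_N$ as soon as $N\ge m$ and $x\ge m$. Therefore $\Capc(E_m)=0$ for every $m$. With (\ref{poly}), this shows that a.s.\ $R_n>1/q$ infinitely often.

\medskip
\emph{Step 3: the cluster set.} Let $q\downarrow1$ along a sequence, and apply the result to $\{-X_n\}$ as well. We find that a.s.\ $\limsup_nR_n=1$ and $\liminf_nR_n=-1$. On this event, for every $c\in(0,1)$ there are infinitely many $n$ with $R_n\le c<R_{n+1}$. For these $n$, the inequality $S_{n+1}\le S_n+V_{n+1}$ gives $c<R_{n+1}\le c+1/L_{n+1}$. So $c$ is a cluster point, and by symmetry so is $-c$. The cluster set is closed, and (\ref{LIL}) follows. $\Box$

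\begin{thebibliography}{99}

\bibitem{B} Balsubramani, A. (2014). Sharp finite-time iterated-logarithm martingale concentration. arXiv:1405.2639.

\bibitem{DR} Darling, D. A. and Robbins, H. (1967). Iterated logarithm inequalities. {\em Proc. Nat. Acad. Sci. USA} {\bf 57}, 1188--1192.

\bibitem{DKL} de la Pe\~na, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. {\em Ann. Probab.} {\bf 32}, 1902--1933.

\bibitem{GrK} Griffin, P. S. and Kuelbs, J. D. (1989). Self-normalized laws of the iterated logarithm. {\em Ann. Probab.} {\bf 17}, 1571--1601.

\bibitem{JSW} Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. {\em Ann. Probab.} {\bf 31}, 2167--2215.

\bibitem{P} Peng, S. (2019). {\em Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer.

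\bibitem{RS} Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. {\em Ann. Math. Statist.} {\bf 41}, 1410--1429.

\bibitem{SMT} Sasai, T., Miyabe, K. and Takemura, A. (2015). Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm for self-normalized martingales: a game-theoretic approach. arXiv:1504.06398.

\bibitem{SV} Shafer, G. and Vovk, V. (2001). {\em Probability and Finance: It's Only a Game!} Wiley.

\bibitem{S} Shao, Q.-M. (1997). Self-normalized large deviations. {\em Ann. Probab.} {\bf 25}, 285--328.

\bibitem{Z16} Zhang, L.-X. (2016). Self-normalized moderate deviation and laws of the iterated logarithm under G-expectation. {\em Commun. Math. Stat.} {\bf 4}, 229--263. Numbering follows arXiv:1509.06149.

\bibitem{Z21} Zhang, L.-X. (2021). On the laws of the iterated logarithm under the sub-linear expectations without the assumption on the continuity of capacities. arXiv:2109.13083.

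\bibitem{Z22} Zhang, L.-X. (2022). A note on the cluster set of the law of the iterated logarithm under sub-linear expectations. arXiv:2202.12580.

\end{thebibliography}

\end{document}
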